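\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\def\Shi{{\mathcal{S}}}
\DeclareMathOperator{\Conf}{Conf}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\title{Asphericity of the Shi arrangement of type $G_2$\\
and of the ideal-Shi arrangements of type $B_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Shi arrangement of type $G_2$ is $K(\pi,1)$. This answers a problem posed by Falk and Randell in 2000. We prove the same for every ideal-Shi arrangement of type $B_2$, and so for all extended Shi and Catalan arrangements of that type. The proofs add one line at a time. They combine the recent solution of Whitehead's asphericity conjecture with an embedding of certain free groups into pure braid groups.
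\end{abstract}

\section{Introduction}

By an \textbf{arrangement} we mean a finite set $\A$ of affine lines in $\R^2$. Write $M(\A)$ for the complement in $\C^2$ of the complexified lines. We call $\A$ \textbf{aspherical} if $M(\A)$ is a $K(\pi,1)$ space. The cone of $\A$ has complement $\C^*\times M(\A)$, so it is $K(\pi,1)$ exactly when $\A$ is aspherical.

Fix an irreducible crystallographic root system $\Phi$ of rank two, viewed as a set of linear forms on $\R^2$, and a positive system $\Phi^+$. An \textbf{ideal} is a lower set of the root poset $\Phi^+$. Put $H_\alpha^j:=\{\alpha=j\}$ for $\alpha\in\Phi$ and $j\in\Z$.

\begin{defi}
For $n\ge1$ the \textbf{extended Shi arrangement} is
\[
\Shi^n:=\{H_\alpha^j\mid \alpha\in\Phi^+,\ 1-n\le j\le n\}.
\]
The \textbf{ideal-Shi arrangements} of an ideal $I$, introduced in coned form by Abe and Terao \cite{AT}, are
\[
\Shi^n_{+I}:=\Shi^n\cup\{H_\alpha^{-n}\mid\alpha\in I\},\qquad
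\Shi^n_{-I}:=\Shi^n\setminus\{H_\alpha^{n}\mid\alpha\in I\}.
\]
Thus $\Shi^1$ is the \textbf{Shi arrangement}, and $\Shi^n_{+\Phi^+}$ is the \textbf{extended Catalan arrangement}.
\end{defi}

Falk and Randell asked whether the Shi arrangement of type $G_2$ is $K(\pi,1)$ \cite[Problem 3.16]{FR}, and more generally which Shi arrangements are \cite[Problem 3.17]{FR}. Our first theorem answers the former question. Our second settles the extended form of the latter in type $B_2=C_2$.

\begin{thrm}\label{G2}
The Shi arrangement of type $G_2$ is aspherical.
\end{thrm}

\begin{thrm}\label{B2}
In type $B_2$, the arrangements $\Shi^n_{\pm I}$ are aspherical for all $n\ge1$ and all ideals $I$. In particular, all extended Shi and Catalan arrangements of type $B_2$ are aspherical.
\end{thrm}

\begin{rmk}
The cones of these arrangements are free \cite{Y,AT}, but freeness does not imply asphericity \cite{ER}. M\"ucksch \cite[Theorem 1.4]{M} recently found extended Shi and Catalan arrangements of types $D$, $E$ and $F$ that are not $K(\pi,1)$. On the positive side, some small cases in rank two follow from Deligne's theorem \cite{D}, Falk's weight test \cite{F} or Paris's theorem on factored arrangements \cite{P}; see \cite[\S3]{FR}. We know of no earlier result in type $B_2$ for unbounded $n$. We do not decide the Catalan arrangements of type $G_2$, the arrangements $\Shi^n$ of type $G_2$ with $n\ge2$, or any case of higher rank.
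\end{rmk}

Abe and Terao \cite[Theorem 1.5]{AT} exhaust the cone of an affine Weyl arrangement by free arrangements, one hyperplane at a time. In rank two each term is the cone of an ideal-Shi arrangement or of a set of lines through the origin. Hence Theorem \ref{B2} gives:

\begin{cor}
In type $B_2$, every term of this filtration is both free and $K(\pi,1)$.
\end{cor}

The inductive step in both theorems is the following.

\begin{thrm}\label{add}
Let $\A$ be aspherical, let $H\notin\A$ be a line, and let $H^\circ$ be the part of its complexification lying in $M(\A)$. If $\pi_1(H^\circ)\to\pi_1(M(\A))$ is injective, then $\A\cup\{H\}$ is aspherical.
\end{thrm}

Theorem \ref{add} is a short consequence of Whitehead's conjecture, proved in the recent preprint \cite{W}, and so our main results depend on \cite{W}. Most of our work goes into checking its hypothesis. A related injectivity property is necessary for asphericity by \cite[Theorem 4.2]{M}.

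Section 2 collects the results that we quote. In \S3 we prove Theorem \ref{add} and a test for its hypothesis (Corollary \ref{test}). In \S4 we apply the test to the two root systems.

\section{Preliminaries}

\begin{thrm}[Whitehead's conjecture; \cite{W}, Corollary C]\label{wh}
Every connected subcomplex of an aspherical two-dimensional CW complex is aspherical.
\end{thrm}

\begin{thrm}[\cite{AF}]\label{af}
A smooth complex affine surface has the homotopy type of a CW complex of dimension at most two.
\end{thrm}

We also use standard facts on surfaces (see \cite[Chapter 1]{FM}). Let $F$ be a plane with finitely many, and at least two, punctures. We count $\infty$ as a further puncture and give $F$ a complete hyperbolic metric of finite area. Each essential simple arc between punctures is isotopic to a unique geodesic, and disjoint non-isotopic arcs have disjoint geodesics.

An \textbf{ideal polygon} is an embedded open disc in $F$ bounded by such arcs. A puncture or an arc may occur more than once in its boundary. Replacing the sides by geodesics turns it into a hyperbolic ideal polygon, and its diagonals into geodesic diagonals. We call this \textbf{straightening}. A geodesic that enters an ideal triangle at a vertex leaves it through the interior of the opposite side.

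For a finite set $X$, let $\Conf_X(\C)$ be the space of injections $X\to\C$. Its fundamental group is the pure braid group.

\section{Proof of Theorem \ref{add} and a test for injectivity}

The first argument is modelled on the relation between ribbon disc complements and Whitehead's conjecture, for which see \cite{Ho}.

\medskip
\noindent
\textbf{Proof of Theorem \ref{add}.}
The universal cover $E$ of $M(\A)$ is contractible. Let $D\subset E$ be the preimage of $H^\circ$. By the hypothesis, each component $D_\lambda$ of $D$ is a simply connected open surface, hence contractible. Its tubular neighbourhood $D_\lambda\times D^2$ therefore deformation retracts onto $(D_\lambda\times S^1)\cup(\{\mathrm{pt}\}\times D^2)$. So, up to homotopy, $E$ is obtained from $E\setminus D$ by attaching one $2$-cell for each $\lambda$.

Now $E\setminus D$ is a connected covering space of $M(\A\cup\{H\})$. By Theorem \ref{af} it is homotopy equivalent to a $2$-complex $K$. Attaching the corresponding $2$-cells to $K$ gives a contractible $2$-complex. By Theorem \ref{wh}, $K$ is aspherical, and hence so is $M(\A\cup\{H\})$. \qed

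\medskip
We shall check injectivity by mapping $M(\A)$ to a configuration space. The restriction of the map to $H^\circ$ is described by a planar point set.

\begin{defi}\label{array}
An \textbf{array} is a finite set $X=P\cup Q\cup R$ in the $(c,h)$-plane, where $P$, $Q$, $R$ lie on the lines $h=0,1,2$ respectively, $|P|\ge2$, $|Q|\ge 2$, and $R$ may be empty. It comes with a \textbf{gate}, which is the open segment between two chosen neighbouring points of $Q$.

Number the points of $P$ as $p_1,\dots,p_r$ from right to left. Let $w_1,\dots,w_s$ list the points of $Q$ to the left of the gate, then the points of $R$, then the other points of $Q$, each group from left to right.

A \textbf{staircase} is a sequence of index pairs $(i,j)$ from $(1,1)$ to $(r,s)$, with steps $(1,0)$, $(0,1)$ or $(1,1)$, such that
\begin{enumerate}
\item[(1)] if $(i,j)$ occurs and $w_j\in R$, then the segment $p_iw_j$ meets the gate;
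\item[(2)] a step from $(i,j)$ to $(i+1,j+1)$ occurs only if $w_j,w_{j+1}\in R$.
\end{enumerate}
Steps $(1,1)$ are called \textbf{diagonal}, and the others \textbf{unit} steps.
\end{defi}

The \textbf{slope} of a non-horizontal segment is $\Delta c/\Delta h$. Let $T\subset\R$ be the set of slopes of the non-horizontal segments joining points of $X$. For $t\in\C$ put $\mathrm{pr}_t(c,h):=c-ht$. This gives a map
\[
\mu:\C\setminus T\longrightarrow\Conf_X(\C),\qquad t\longmapsto \mathrm{pr}_t|_X .
\]

The slope of $p_iw_j$ increases strictly along a staircase. Indeed, in a step $(1,0)$ the lower endpoint moves left. In a step $(0,1)$ the point of the segment at height $1$ moves right, by condition (1). In a diagonal step the slope of $p_iw_{j+1}$ lies strictly between those of $p_iw_j$ and $p_{i+1}w_{j+1}$. Hence an array with a staircase satisfies
\begin{equation}\label{count}
|T|\ge r+s-1=|X|-1 .
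\end{equation}

\begin{prop}\label{key}
If an array $X$ has a staircase and $|T|=|X|-1$, then $\mu$ is injective on fundamental groups.
\end{prop}

Such arrays are related to the configurations with few slopes studied by Jamison \cite{J}. The proof is a ping-pong argument, a classical tool for groups generated by multitwists (see \cite{HT}). We fix a staircase, set up some language, and prove two lemmas.

\medskip
\noindent
\textit{Cells.}
Let $Z$ be the convex hull of $P\cup Q$. Its two horizontal sides are the \textbf{rows}. Let $\Pi$ be the union of the following sets:
\begin{itemize}
\item the trapezoid $Z$;
\item the convex hull of the gate and $R$;
\item for each diagonal step starting at $(i,j)$, the vertical half-strip below $p_ip_{i+1}$ and the vertical half-strip above $w_jw_{j+1}$.
\end{itemize}
Then $\Pi$ is an ideal polygon in $\R^2\setminus X$. Each half-strip gives a vertex at $\infty$, which we call $p_{i+1/2}$ or $w_{j+1/2}$. In cyclic order, the vertices of $\Pi$ are the $p$'s by increasing index, followed by the $w$'s by increasing index.

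Divide each diagonal step into two \textbf{half steps} by inserting $(i+\frac12,j+\frac12)$. Since equality holds in (\ref{count}), the unit steps and half steps correspond, in order, to the bounded components of $\R\setminus T$. There are $|X|-2\ge2$ of them, and the first is a unit step.

The \textbf{cell} of a unit step or half step from $(i,j)$ to $(i',j')$ is the subpolygon of $\Pi$ with vertices $p_i,p_{i'},w_j,w_{j'}$. Its \textbf{ends} are $p_ip_{i'}$ and $w_jw_{j'}$, and its \textbf{flanks} are $p_iw_{j'}$ and $p_{i'}w_j$. Each end is a side or a vertex of $\Pi$. Let $J$ be the corresponding interval. There are two kinds of cells.

For a unit step, the cell is a Euclidean triangle. One end is a single vertex, the \textbf{apex}. The slopes of the flanks are the endpoints of $J$.

For a half step, the cell is a quadrilateral with two vertices at $\infty$ and two finite vertices $p,w$. The slope of $pw$ is an endpoint of $J$. Up to isotopy, the cell is the strip between the lines of slope $t\in J$ through $p$ and $w$. To see this, take $t$ close to the slope of $pw$; the strip then passes through the gate and through the two edges carrying the half-strips. The ends are the half-lines going down from $p$ and up from $w$. The flanks are the other two half-lines.

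\medskip
\noindent
\textit{The tree.}
The preimage of $\R\setminus T$ cuts the universal cover of $\C\setminus T$ into copies of the upper and lower half-planes. Let $\Gamma$ be the dual tree. Each vertex has one edge for each component of $\R\setminus T$. We call an edge \textbf{bounded} or \textbf{unbounded} according to this component.

Over the universal cover, trivialize the bundle with fibres $\C\setminus\mathrm{pr}_t(X)$, and call the fibre $F$. For non-real $t$ the map $\mathrm{pr}_t:\R^2\to\C$ is a real linear isomorphism. So each vertex $v$ of $\Gamma$ determines an isotopy class of homeomorphisms $\R^2\setminus X\to F$, its \textbf{marking}. We carry $\Pi$, $Z$ and the cells to $F$ by the marking and straighten them. This gives polygons $\Pi_v$ and $Z_v$, and a cell $S(v,e)$ for each bounded edge $e$ at $v$.

\medskip
\noindent
\textit{Tethers.}
Fix pairwise disjoint simple geodesics in $F$, one from each finite puncture to $\infty$, and call them \textbf{tethers}. A \textbf{chord} of a cell is a piece of a tether that runs through the interior of the cell from boundary to boundary and has no endpoint at $\infty$. At most one endpoint of a chord is a puncture. If there is one, the chord is the initial piece of the tether of that puncture. Ends and flanks are understood to contain their finite vertices.

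A cell is \textbf{threaded} if a chord joins its two ends. So a triangle is threaded exactly when the tether of its apex starts inside it. A triangle is \textbf{blocked} if it is not threaded. A quadrilateral is \textbf{blocked} if a chord joins its two flanks. For both kinds of cells we have:
\begin{quote}
$(*)$ If a chord joins the two flanks and does not end at an apex, then the cell is blocked.
\end{quote}
Indeed, in a triangle such a chord separates the apex from the opposite side, and tethers cannot cross.

\begin{lem}\label{flip}
Let $e$ be a bounded edge joining $v$ and $v'$. If $S(v,e)$ is blocked, then $S(v',e)$ is threaded.
\end{lem}

\noindent
\textbf{Proof.}
Let $J$ be the interval of $e$ and fix $t\in J$. We cross $e$ along the parameters $t+\sqrt{-1}\,\varepsilon$, with $\varepsilon$ passing through $0$. The punctures keep their distinct real parts, and their imaginary parts $-h\varepsilon$ change sign.

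Suppose that the cell is a triangle with apex $q$ and other vertices $q_-$, $q_+$. The order of the points $\mathrm{pr}_t(X)\subset\R$ is constant for $t\in J$. If a point of $X$ were between $q$ and $q_\pm$ in this order, then letting $t$ tend to the slope of $qq_\pm$ would show that it lies on the segment $qq_\pm$. Condition (1) excludes this. So $q_-,q,q_+$ are consecutive, with $q$ in the middle.

It follows that $S(v,e)$ and $S(v',e)$ have the same flanks and lie on opposite sides of the path $q_-qq_+$. Their corners at $q$ fill a neighbourhood of that puncture. The tether of $q$ is not a flank, because it ends at $\infty$. Hence it starts inside one of the two triangles.

Suppose that the cell is a quadrilateral with finite vertices $p,w$. For both signs of $\varepsilon$, its image in $\C$ is the vertical strip between $\mathrm{pr}_t(p)$ and $\mathrm{pr}_t(w)$. The change of sign reverses the direction of increasing $h$. So $S(v,e)$ and $S(v',e)$ are the same quadrilateral, with ends and flanks interchanged. \qed

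\begin{lem}\label{block}
Let $v$ and $v'$ be equal or joined by a path of unbounded edges. Let $e$, $e'$ be bounded edges at $v$, $v'$ with $(v,e)\ne(v',e')$. If $S=S(v,e)$ is threaded, then $S'=S(v',e')$ is blocked.
\end{lem}

\noindent
\textbf{Proof.}
Let $\rho$ be a chord joining the ends of $S$.

\textit{Case 1.} Suppose $v=v'$. The flanks of $S'$ cut $\Pi_v$ into $S'$ and two closed outer pieces, each of which may be just a flank. Both indices increase weakly along the staircase. By the cyclic order of the vertices of $\Pi$, the two ends of $S$ therefore lie in different outer pieces.

If $\rho$ ends at the apex of $S'$, it is the initial piece of the tether of that apex. Its other endpoint is not interior to the opposite side of $S'$, so $S'$ is not threaded. Otherwise $\rho$ crosses $S'$ from one flank to the other, and $(*)$ applies.

\textit{Case 2.} Suppose $v\neq v'$. Each vertex has two unbounded edges, so $v$ and $v'$ lie on a line $(v_m)_{m\in\Z}$ of such edges. An unbounded edge may be crossed at a very large $|t|$. There the images of $P$, $Q$ and $R$ are far apart and move by translations. This has three consequences.
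\begin{itemize}
\item The arcs that make up the two rows are the same in $F$ for all $v_m$.
\item $Z_{v_m}$ and $Z_{v_{m+1}}$ are attached to opposite sides of each row.
\item They share a diagonal, namely the segment between the facing ends of the two rows at the moment of crossing. This is $p_1w_1$ for one unbounded interval and $p_rw_s$ for the other.
\end{itemize}

Cut $F$ open along the two rows and fill in the remaining punctures, including $\infty$. The result is an annulus, with universal cover $\R\times[0,1]$. Choose coordinates on the two boundary lines so that the sides of the rows lift to unit intervals, and so that a lift of $Z_{v_0}$ meets the two lines in $[0,1]$ and $[-1,0]$. Its two diagonals have endpoints $(0,0)$ and $(1,-1)$. After reversing the numbering if necessary, the three facts above show inductively that a lift of $Z_{v_m}$ meets the two lines in
\begin{equation}\label{lifts}
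[m,m+1]\qquad\text{and}\qquad[-m-1,-m].
\end{equation}

The chord $\rho$ contains an arc $\rho_0$ crossing $Z_v$ from row to row. The set $B=S'\cap Z_{v'}$, taken inside $\Pi_{v'}$, is a band from row to row, bounded by parts of the flanks of $S'$. Lift $\rho_0$ and $B$ as in (\ref{lifts}). The intervals in (\ref{lifts}) move in opposite directions as $m$ grows. So one endpoint of $\rho_0$ is weakly to the left of $B$, and the other is weakly to the right.

Suppose that an endpoint of the lifted $\rho_0$ is the apex of the lifted $B$. Then $\rho_0$ is the initial piece of the tether of the apex. If this tether started inside $S'$, it would stay in $B$ until it reached the other row, at an interior point of the side of $B$ on that row. The other endpoint of $\rho_0$ is not such a point, so $S'$ is blocked. In all other cases, a subarc of $\rho_0$ crosses $B$ from one flank to the other, and $(*)$ applies. \qed

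\medskip
\noindent
\textbf{Proof of Proposition \ref{key}.}
Take a bounded edge $e_0$ whose cell is a triangle. By Lemma \ref{flip}, it has an endpoint $v$ such that $S(v,e_0)$ is threaded. Let $e\neq e_0$ be another bounded edge at $v$.

Suppose that $g\neq1$ lies in the kernel of $\mu_*$. The group $\pi_1(\C\setminus T)$ acts freely and cocompactly on $\Gamma$, and all vertices have valence at least four. After conjugating $g$, we may therefore assume that its axis lies in the component of $\Gamma\setminus e$ not containing $v$. Then the reduced path from $v$ to $gv$ begins with $e$ and ends with $ge$.

Go through the bounded edges of this path in order, starting from the threaded cell $S(v,e_0)$. By Lemma \ref{block}, the cell of each such edge is blocked at its initial vertex. By Lemma \ref{flip}, it is then threaded at its terminal vertex. In the end $S(gv,ge)$ is threaded.

Since $\mu_*(g)=1$, the vertices $v$ and $gv$ have the same marking. Thus $S(v,e)=S(gv,ge)$ is threaded. By Lemma \ref{block} the triangle $S(v,e_0)$ is blocked, which is a contradiction. \qed

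\begin{cor}\label{test}
Let $\A$ be aspherical, and let $H\notin\A$ be a line with a real affine coordinate $t$. Let $\E$ be a finite set of real affine functions on $\R^2$. For $f\in\E$ write $f|_H=c_f-h_ft$, and put $X=\{(c_f,h_f)\mid f\in\E\}$. Assume that
\begin{enumerate}
\item[(a)] the difference of any two members of $\E$ is constant or defines a line of $\A$;
\item[(b)] $X$ is an array with a staircase;
\item[(c)] the lines of $\A$ meet $H$ in at most $|\E|-1$ points.
\end{enumerate}
Then $\A\cup\{H\}$ is aspherical.
\end{cor}

\noindent
\textbf{Proof.}
By (a) and $H\notin\A$, distinct members of $\E$ have distinct restrictions to $H$. So $|X|=|\E|$. Also by (a), the functions in $\E$ define a map $M(\A)\to\Conf_X(\C)$, and every $t\in T$ is a point of $H$ on a line of $\A$. By (\ref{count}) and (c), we get $|T|=|X|-1$ and $H^\circ=\C\setminus T$. The composite $H^\circ\to M(\A)\to\Conf_X(\C)$ is $\mu$. By Proposition \ref{key}, the hypothesis of Theorem \ref{add} holds. \qed

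\section{Proofs of Theorems \ref{G2} and \ref{B2}}

Below we describe $P$, $Q$ and $R$ by the $c$-coordinates of their points.

\medskip
\noindent
\textbf{Proof of Theorem \ref{G2}.}
Let $a$ be the short and $b$ the long simple root. Put
\[
\Psi:=\Phi^+\setminus\{a\}=\{b,\ a+b,\ 2a+b,\ 3a+b,\ 3a+2b\},
\]
and let $H=H_a^1$ and $\A=\Shi^1\setminus\{H\}$.

The difference of any two members of $\Psi$ is a multiple of a root. Among the first four it is a multiple of $a$, and subtracting these four from $3a+2b$ gives $3a+b$, $2a+b$, $a+b$ and $b$. So the five lines $H_\beta^1$, $\beta\in\Psi$, meet each other only on the six lines $H_\alpha^0$. Hence projection from the origin makes $M(\A)$ a fibre bundle. Its base is the projective line minus six points, and its fibre is $\C$ minus six points. Thus $\A$ is aspherical.

We apply Corollary \ref{test} with $\E=\{0,1\}\cup\Psi$ and $t=-b$. Condition (a) holds by the preceding paragraph. We have
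\[
P=\{0,1\},\qquad Q=\{0,1,2,3\},\qquad R=\{3\}.
\]
Put the gate between $1$ and $2$. The segment from $0\in P$ to $3\in R$ meets height $1$ at $3/2$. So one step $(1,0)$ followed by four steps $(0,1)$ is a staircase, and (b) holds. Finally, $\A$ meets $H$ in the six points $t=-1,0,1,\frac32,2,3$, and $|\E|=7$. This is (c). \qed

\medskip
Now let $\Phi=\{\pm x,\pm y,\pm x\pm y\}$ be of type $B_2$. Call $\Sigma\subseteq\Phi$ a \textbf{sector} if it consists of consecutive roots in the cyclic order of directions. We allow $\Sigma=\emptyset$ and $\Sigma=\Phi$. For $k\ge0$ put
\[
\A(k,\Sigma):=\{H_\alpha^j\mid\alpha\in\Phi,\ |j|\le k\}\cup\{H_\alpha^{k+1}\mid\alpha\in\Sigma\}.
\]

\begin{prop}\label{sector}
The arrangement $\A(k,\Sigma)$ is aspherical for every $k\ge0$ and every sector $\Sigma$.
\end{prop}

\noindent
\textbf{Proof.}
The arrangement $\A(0,\emptyset)$ consists of lines through the origin, so it is aspherical. Also $\A(k,\Phi)=\A(k+1,\emptyset)$. We may therefore use induction on $k$, and for fixed $k$ on $|\Sigma|$. Let $\Sigma\neq\emptyset$ and put $n=k+1$.

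Choose a root $\alpha$ at an end of $\Sigma$, and choose it long if possible. If $\Sigma=\Phi$, take any long root. Put
\[
\Sigma'=\Sigma\setminus\{\alpha\},\qquad \ell=|\Sigma'|,\qquad \A=\A(k,\Sigma'),\qquad H=H_\alpha^{n}.
\]
Then $\A$ is aspherical by induction. Long and short roots alternate, so $\ell$ is even if $\alpha$ is short.

Let $\Omega=\{0,x,y,x+y\}$. The difference of any two distinct members of $\Omega$ is a root. For $\Omega'\subseteq\Omega$ put
\[
\E(\Omega'):=\{\omega+i\mid\omega\in\Omega,\ 0\le i\le k\}\cup\{\omega+n\mid\omega\in\Omega'\}.
\]
This set has $4k+4+|\Omega'|$ elements. The equation $\omega+i=\omega'+j$ reads $\omega'-\omega=i-j$, and $|i-j|\le k$ unless $\{i,j\}=\{0,n\}$. Hence $\E(\Omega')$ satisfies condition (a) of Corollary \ref{test} provided that
\begin{equation}\label{ext}
\omega'-\omega\in\Sigma'\qquad\text{for all }\omega\in\Omega'\text{ and }\omega'\in\Omega\setminus\{\omega\}.
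\end{equation}

\textit{Case 1.} Suppose that $\alpha$ is short, so $\ell\in\{0,2,4,6\}$. Using the Weyl group, we may assume that $\alpha=x$ and that $\Sigma'$ consists of the first $\ell$ terms of
\[
x+y,\quad y,\quad y-x,\quad -x,\quad -x-y,\quad -y .
\]
The lines of $\A(k,\emptyset)$ meet $H$ in the $4k+3$ points where $y$ is an integer with $|y|\le 2k+1$. The six listed roots take the value $n$ on $H$ at
\[
y=0,\quad n,\quad 2n,\quad \text{nowhere},\quad -2n,\quad -n,
\]
respectively. Only the third and fifth give further points.

Let $\Omega'=\emptyset$ for $\ell\le2$, $\Omega'=\{x\}$ for $\ell=4$, and $\Omega'=\{x,x+y\}$ for $\ell=6$. Then (\ref{ext}) holds, and $\A$ meets $H$ in $4k+3+|\Omega'|$ points. So $\E=\E(\Omega')$ satisfies (a) and (c). With $t=-y$ we have $|P|,|Q|\ge2$ and $R=\emptyset$. Any path of unit steps is then a staircase, so (b) holds and Corollary \ref{test} applies.

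\textit{Case 2.} Suppose that $\alpha$ is long. We may assume that $\alpha=x+y$ and that $\Sigma'$ consists of the first $\ell$ terms of
\[
x,\quad x-y,\quad -y,\quad -x-y,\quad -x,\quad y-x,\quad y .
\]
Put $t=y$. The lines of $\A(k,\emptyset)$ meet $H$ at the integers $-k,\dots,2k+1$ and the half-integers $\frac12,\frac32,\dots,k+\frac12$. These are $4k+3$ points. The seven listed roots take the value $n$ on $H$ at
\[
t=0,\quad 0,\quad -n,\quad \text{nowhere},\quad 2n,\quad n,\quad n,
\]
respectively. Again only the third and fifth give further points.

If $k=0$ and $\ell\le2$, then $H^\circ=\C\setminus\{0,\frac12,1\}$, and the function $y/(x+y)$ retracts $M(\A)$ onto $H^\circ$. So Theorem \ref{add} applies directly.

Otherwise, let $\delta=1$ if $\ell\ge3$ and $\delta=0$ if not. Let $\delta'=1$ if $\ell\ge5$ and $\delta'=0$ if not. Let $\Omega'$ contain $y$ when $\delta=1$, contain $x+y$ when $\delta'=1$, and contain nothing else. Then (\ref{ext}) holds, and $\A$ meets $H$ in $4k+3+|\Omega'|$ points. So $\E=\{f-y\mid f\in\E(\Omega')\}$ satisfies (a) and (c). Its array is
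\begin{align*}
P&=\{0,1,\dots,k+\delta\},\\
Q&=\{0,1,\dots,2k+1+\delta'\},\\
R&=\{k+1,\dots,2k+1\},
\end{align*}
and $|P|\ge2$. Put the gate between $k$ and $k+1$.

We build a staircase, starting with the segment from $k+\delta\in P$ to $0\in Q$. If $\delta=1$, first move the lower endpoint to $k$. Move the upper endpoint through $0,\dots,k\in Q$ and then to $k+1\in R$. Take $k$ diagonal steps, which lead to the segment from $0\in P$ to $2k+1\in R$. Finally, move the upper endpoint through the rest of $Q$.

For each segment of this path that reaches $R$, the $c$-coordinates of the endpoints add up to $2k+1$. So it meets height $1$ at $k+\frac12$, inside the gate. Thus (b) holds and Corollary \ref{test} applies. \qed

\medskip
\noindent
\textbf{Proof of Theorem \ref{B2}.}
By definition,
\[
\Shi^n_{-I}=\A(n-1,\Phi^+\setminus I),\qquad \Shi^n_{+I}=\A(n-1,\Phi^+\cup(-I)).
\]
Let $a$ be the short and $b$ the long simple root. In the cyclic order, the positive roots are $a$, $2a+b$, $a+b$, $b$. The ideals are
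\[
\emptyset,\quad\{a\},\quad\{b\},\quad\{a,b\},\quad\{a,b,a+b\},\quad\Phi^+ .
\]
In each case $\Phi^+\setminus I$ is a sector. The set $\Phi^+\cup(-I)$ is the complement of $-(\Phi^+\setminus I)$, so it is a sector too. Now apply Proposition \ref{sector}. \qed

\end{document}
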